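# Global deformations of constant mean curvature surfaces with fixed Hopf differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which conformal constant mean curvature (CMC) immersions of an open Riemann surface into $\mathbb R^3$ lie in a real-analytic family of CMC $h$ immersions, $h\in\mathbb R$, of the same Riemann surface and with the same Hopf differential. The topology is arbitrary, and neither periods nor branch points occur. The only obstruction is the flux of a tangent Killing field, and it vanishes for all minimal surfaces. We also show that every holomorphic quadratic differential on every open Riemann surface is the Hopf differential of such a family.

## 1. Introduction

Throughout, $M$ is a connected noncompact Riemann surface, possibly of infinite topology. A conformal immersion $f:M\to\mathbb R^3$ has oriented unit normal $\nu$ and Hopf differential $Q=\langle f_{zz},\nu\rangle dz^2$.

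A **Hopf family** is a real-analytic map $M\times\mathbb R\to\mathbb R^3$, $(z,h)\mapsto f_h(z)$, such that each $f_h$ is a conformal immersion of constant mean curvature $h$, and all $f_h$ have the same Hopf differential.

### Known results

Brander and Dorfmeister [BD, Theorem 1.1] proved that a minimal immersion of a *contractible* plane domain lies in a canonical Hopf family whose members are tangent at a base point. Starting from a non-minimal immersion, they obtain such a family only on a *dense open subset*, because the minimal member may branch. They point out that their deformation in general destroys closing conditions.

For nontrivial topology, Mazzeo and Pacard [MP] and Traizet [T] deform nondegenerate minimal surfaces with catenoidal ends into CMC surfaces with Delaunay ends. These results are for small $h$, and they prescribe neither the conformal structure nor $Q$.

Every open Riemann surface carries conformal minimal immersions into $\mathbb R^3$ (see [AFL]) and conformal CMC $1$ immersions into hyperbolic space [ACH]. Both classes have finite-dimensional Weierstrass representations. I know of no corresponding result for non-spherical surfaces of nonzero constant mean curvature in $\mathbb R^3$.

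### New results

Let $\mathfrak t$ be the space of Killing fields $X$ of $\mathbb R^3$ with $\langle X\circ f,\nu\rangle\equiv0$. It is zero unless $f$ is locally invariant under a one-parameter group of rigid motions. For $X\in\mathfrak t$ put
$$\omega_X=\langle X\circ f,\;df\times\nu\rangle .$$
Up to sign, this is the area form contracted with the induced Killing field on $M$, so it is closed.

**Theorem A.** *Let $f:M\to\mathbb R^3$ be a conformal immersion with constant mean curvature $H\in\mathbb R$ and Hopf differential $Q$, and let $z_0\in M$. The following are equivalent.*

1. *There is a Hopf family on $M$ with $f_H=f$, such that every $f_h$ has the same value and differential as $f$ at $z_0$.*
2. *For $h$ near $H$ there is a smooth family of conformal CMC $h$ immersions $f_h:M\to\mathbb R^3$ with Hopf differential $Q$ and $f_H=f$.*
3. *The form $\omega_X$ is exact for every $X\in\mathfrak t$.*

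*Suppose moreover that $Q\not\equiv0$, and let $D\ni z_0$ be closed and discrete. The family in (1) can be chosen to preserve the value and differential of $f$ at all points of $D$ if and only if each $\omega_X$ has a primitive vanishing on $D$.*

**Corollary B.** *The family in (1) exists if $f$ is minimal, if $f$ has an umbilic, if $M$ is simply connected, or if $\mathfrak t=0$. For the embedded round cylinder, even (2) fails.*

Thus both restrictions in the existence statement of [BD] are removed, with exactly the exceptions given by (3).

**Theorem C.** *Every holomorphic quadratic differential $Q$ on $M$ is the Hopf differential of a Hopf family. If $Q\not\equiv0$, one can also prescribe the values and the (conformal, injective) differentials of the $f_h$, independently of $h$, on any closed discrete set $D$.*

Unlike the family in [BD], ours is neither canonical nor explicit. No completeness or embeddedness is claimed.

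**Method.** We use the loop group representation of Dorfmeister, Pedit and Wu [DPW]. The passage through $h=0$ follows [BD, T]. We split the monodromy problem into one equation for each edge of a graph, and solve each equation by an analytic version of Gromov's one-dimensional convex integration [Gr]. We then glue by approximation and period correction, in the tradition of [GN, AFL]. Working with complex $h$ preserves analyticity through infinitely many steps.

## 2. Ribbons and the obstruction

Identify $\mathbb R^3$ with $\mathfrak{su}_2$, with $|u|^2=\det u$ and $u\times u'=\frac12[u,u']$. Put
$$\mathbf e=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad m(w)=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},\qquad\text{so that}\quad[\mathbf e,m(w)]=m(2iw).$$
The group $E=\mathbb R^3\rtimes SU_2$ acts by $(c,R)y=c+\mathrm{Ad}_Ry$. We regard it as a real matrix group. Its Lie algebra $\mathfrak e$ is the algebra of Killing fields. For real $k$ and complex $\beta,\kappa$ set
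$$A_h(k,\beta,\kappa)=\big(m(2i\beta),\;k\mathbf e+m(h\beta-\bar\kappa)\big)\in\mathfrak e .$$

Circle bundles over $M$ are trivial, so an immersion $f$ has a frame $g=(f,R):M\to E$ with $\mathrm{Ad}_R\mathbf e=\nu$. Write $g^{-1}dg=A_h(k,\beta,\kappa)$, with 1-forms $k,\beta,\kappa$. Then
$$df=\mathrm{Ad}_Rm(2i\beta),\qquad d\nu+h\,df=\mathrm{Ad}_Rm(2i\bar\kappa).\tag{2.1}$$
The fundamental forms are $I=4|\beta|^2$ and $II=hI-4\,\mathrm{Re}(\beta\kappa)$. Hence $f$ is conformal with mean curvature $h$ and Hopf differential $Q$ exactly when $\beta,\kappa$ have type $(1,0)$ and
$$\beta\kappa=q:=-Q/2 .$$

A **ribbon** is a path $(c,R)$ in $E$ with $c'\perp\mathrm{Ad}_R\mathbf e$. For each $h$, its left logarithmic derivative is $A_h(k,\beta,\kappa)$ for unique functions $k,\beta,\kappa$, called its *coefficients*. Along a path $\gamma$ in $M$ we identify differentials with their values on $\gamma'$.

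Let $f$ be as in Theorem A, with frame $g$, and let $\gamma:[0,1]\to M$ be a regular path. We always write $h=H+\tau$. Consider ribbons $g_\tau$ with $g_0=g\circ\gamma$ whose coefficients are
$$\big(k+\tau j,\ \beta(1+\tau p),\ \kappa(1-\tau p)\big)+O(\tau^2).\tag{2.2}$$
Every smooth variation preserving $\beta\kappa$ has this form. Differentiating the ribbon equation at $\tau=0$ gives
$$\big[\dot g g^{-1}\big]_0^1=\int_\gamma\mu+\mathcal L(j,p),\tag{2.3}$$
where
$$\mu=\mathrm{Ad}_g(0,m(\beta)),\qquad \mathcal L(j,p)=\int_0^1\mathrm{Ad}_gA_H(j,\beta p,-\kappa p)\,dt .$$

For Killing fields $X,X'$ with angular velocities $\Omega,\Omega'$, the number
$$\langle\!\langle X,X'\rangle\!\rangle=\langle\Omega,X'(y)\rangle+\langle\Omega',X(y)\rangle$$
is independent of $y$. This is the nondegenerate Klein form on $\mathfrak e$. Let $\mathfrak t^\perp$ be the annihilator of $\mathfrak t$ under it.

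**Lemma 2.1.** *For $X\in\mathfrak t$ we have $\langle\!\langle X,\mu\rangle\!\rangle=\omega_X$. The range of $\mathcal L$ is $\mathfrak t^\perp$, and it is attained by smooth $(j,p)$ supported in any given subinterval.*

*Proof.* For any $X\in\mathfrak e$,
$$\langle\!\langle X,\mathrm{Ad}_g(u,W)\rangle\!\rangle=\langle\Omega,\mathrm{Ad}_Ru\rangle+2\langle X\circ f,\mathrm{Ad}_RW\rangle .$$
Since $df\times\nu=2\mathrm{Ad}_Rm(\beta)$, the first claim follows.

Write $\mathrm{Ad}_R^{-1}(X\circ f)=\varphi\mathbf e+m(s)$ and $\mathrm{Ad}_R^{-1}\Omega=\Omega_3\mathbf e+m(w)$. Differentiating $\varphi=\langle X\circ f,\nu\rangle$ by means of (2.1) gives $\partial\varphi=\bar w\beta-iH\bar s\beta-is\kappa$. Therefore
$$\langle\!\langle X,\mathcal L(j,p)\rangle\!\rangle=2\int_0^1\big(j\varphi+\mathrm{Re}(ip\,\partial\varphi)\big)\,dt .$$
This vanishes if $X\in\mathfrak t$. Conversely, suppose it vanishes for all smooth $(j,p)$ supported in a subinterval. Then $\varphi$ and $d\varphi$ vanish along an arc. The function $\varphi$ is real-analytic and solves the Jacobi equation, so $\varphi\equiv0$ by uniqueness in the Cauchy problem. ∎

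**Necessity in Theorem A.** Clearly (1) implies (2). Given (2), choose frames depending smoothly on $h$, and pair (2.3) with $X\in\mathfrak t$. For closed $\gamma$ this gives $\int_\gamma\omega_X=0$, which is (3).

If position and normal are fixed on $D$, then at points of $D$ we have $\dot gg^{-1}\in\mathrm{Ad}_g(0,\mathbb R\mathbf e)\subset\mathfrak t^\perp$. So $\int_\gamma\omega_X=0$ also for paths with ends in $D$. ∎

**Proof of Corollary B from Theorem A.** Condition (3) is clear if $M$ is simply connected or $\mathfrak t=0$. It also holds if $Q\equiv0$, since $\omega_X$ is then pulled back from a closed form on a plane or sphere.

Let $Q\not\equiv0$ and $0\ne X\in\mathfrak t$. The induced field on $M$ is $V+\bar V$, with $V\not\equiv0$ holomorphic, and it preserves $Q$. So $Q(V,V)$ is a constant $c\ne0$. In particular $f$ has no umbilic and $V$ has no zero. This settles the case of an umbilic.

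If in addition $H=0$, the Gauss curvature satisfies $|K|=4|c|^2/|X|^4$. Since $d\nu(X)=\Omega\times\nu$, we also have $|K||X|^2=|\Omega\times\nu|^2$. Hence $|K|=|\Omega\times\nu|^4/(4|c|^2)$ is a nonvanishing function of $\langle\Omega,\nu\rangle$. Contracting the pulled-back area form of $S^2$ with $X$ gives $K\omega_X=\pm d\langle\Omega,\nu\rangle$. So $\omega_X$ is exact.

On the round cylinder, the axial translation has nonzero flux across a cross-section. ∎

Sections 3–7 prove sufficiency in Theorem A, and Theorem C, when $Q\not\equiv0$. Section 8 treats $Q\equiv0$. We may assume $z_0\in D$, taking $D=\{z_0\}$ if no set is given.

## 3. Reduction to equations on the edges of a graph

### The graph

Take a smooth triangulation of $M$ with $D$ among its vertices. If $f$ is given and $Q\not\equiv0$, bend the edges slightly so that $\nu$ is nonconstant on each of them.

Call a compact set *Runge* if its complement has no relatively compact component. Choose Runge finite unions of closed triangles $\emptyset=K_0\subset K_1\subset\cdots$ whose interiors exhaust $M$.

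Each triangle of $K_{n+1}$ not in $K_n$ can be reached from outside $K_{n+1}$ by a path avoiding $K_n$ and all vertices. So these triangles can be removed one at a time, each together with a free open edge not in $K_n$. Each removal is a deformation retraction and preserves the Runge property. What remains is $K_n\cup G_{n+1}$, where $G_{n+1}$ is a finite graph whose edges meet $K_n$ at most in endpoints.

Repeating the earlier removals shows that $\Gamma_n=G_1\cup\dots\cup G_n$ is a Runge deformation retract of $K_n$. Thus $\Gamma=\bigcup\Gamma_n$ contains all vertices, and every path between vertices is homotopic to an edge path in $\Gamma$.

### Loop groups

Let $\mathcal W$ be the Banach algebra of functions $\sum a_l\lambda^l$ on $|\lambda|=1$ with $\sum2^{|l|}|a_l|<\infty$. We use three subgroups of $SL_2(\mathcal W)$:

- $\mathcal U$ consists of the unitary loops.
- $\mathcal B$ consists of the loops $b$ with no negative powers and with $b(0)$ upper triangular. We write $\rho(b)=b_{11}(0)$.
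- $\mathcal B_+\subset\mathcal B$ is defined by $\rho(b)>0$.

The Lie algebras of $\mathcal B,\mathcal B_+$ are $\mathfrak b,\mathfrak b_+$. The Iwasawa theorem says that multiplication $\mathcal U\times\mathcal B_+\to SL_2(\mathcal W)$ is a diffeomorphism (see the appendix of [T] for this algebra). It is real-analytic, hence so is its inverse. Denote the unitary factor by $\mathrm{Uni}$.

Let $\sigma_+,\sigma_-$ be the upper and lower off-diagonal matrix units. For $b\in\mathcal B$,
$$\mathrm{Ad}_b(\lambda^{-1}\sigma_+)\equiv\rho(b)^2\lambda^{-1}\sigma_+,\qquad \mathrm{Ad}_b\sigma_-\equiv\rho(b)^{-2}\sigma_-\pmod{\mathfrak b}.\tag{3.1}$$
Put
$$\alpha_h(k,\beta,\kappa)=k\mathbf e+m(h\lambda^{-1}\beta-\bar\kappa)\equiv h\lambda^{-1}\beta\sigma_++\kappa\sigma_-\pmod{\mathfrak b}.$$
For $h\ne0$ the Sym–Bobenko map
$$\mathrm{Sym}_hF=\Big(-\frac{2i}h\,\partial_\lambda F\,F^{-1},\ F\Big)\Big|_{\lambda=1}$$
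is a homomorphism $\mathcal U\to E$. Its differential sends $\alpha_h(k,\beta,\kappa)$ to $A_h(k,\beta,\kappa)$.

### Background data

We treat two cases together, using a weight $\epsilon$.

**Case I (Theorem A): $\epsilon=\tau$.** Let $g,k,\beta,\kappa$ belong to $f$, and put $\alpha=\alpha_H(k,\beta,\kappa)$. The identity $d^2f=0$ gives $d\beta+2ik\wedge\beta=0$. Together with $\beta\wedge\kappa=0$, this makes $d\alpha+\alpha\wedge\alpha$ independent of $\lambda$. It vanishes at $\lambda=1$, so $\alpha$ is flat.

We recall the construction of a global holomorphic potential [DPW, DH]. The form $\alpha^{0,1}$ is $\mathfrak b$-valued. The equation $\bar\partial b+\alpha^{0,1}b=0$ has local $\mathcal B$-valued solutions, obtained by the Cauchy transform, and they define a holomorphic principal $\mathcal B$-bundle. This bundle is topologically trivial because $\mathcal B$ is connected. By Bungart's theorem [Bu], a topologically trivial holomorphic principal bundle over a Stein manifold, with Banach Lie structure group, is holomorphically trivial. So there is a global solution $b$, and
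$$\xi_0=b^{-1}\alpha b+b^{-1}db$$
is holomorphic. The form $\theta=\rho(b)^{-2}\beta$ has no zeros. It is holomorphic because $\bar\partial\rho(b)=-ik^{0,1}\rho(b)$. By rotating the frame about $\nu$ we arrange that $b$ takes values in $\mathcal B_+$.

By the hypothesis on the $\omega_X$ and Lemma 2.1, there is a smooth $Y:M\to\mathfrak e$ with $Y|_D=0$ and $dY\equiv\mu\pmod{\mathfrak t^\perp}$. For each vertex $v$ put
$$g_v(\tau)=\exp(\tau Y(v))\,g(v).$$
Choose a splitting $\mathfrak e=\mathfrak t^\perp\oplus\mathfrak c$. Let $\Delta$ be multiplication by $\tau$ on $\mathfrak t^\perp$ and by $\tau^2$ on $\mathfrak c$.

**Case II (Theorem C): $\epsilon=1$, $H=0$, $\Delta=\mathrm{id}$.** Choose a holomorphic 1-form $\theta$ without zeros. Choose a smooth function $\rho>0$ and constants $g_v=(c_v,R_v)\in E$ so that the prescribed value and differential at $v\in D$ are $c_v$ and $\mathrm{Ad}_{R_v}m(2i\rho^2\theta)$. Put
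$$b=\mathrm{diag}(\rho,\rho^{-1}),\quad k=0,\quad\beta=\rho^2\theta,\quad\kappa=q/\beta,\quad\xi_0=(q/\theta)\sigma_- .$$

In both cases, for a $\mathfrak b$-valued function $x$, define
$$\xi(\tau,x)=\xi_0+\tau\lambda^{-1}\theta\sigma_++\epsilon x\theta\ \equiv\ h\lambda^{-1}\theta\sigma_++(q/\theta)\sigma_-\pmod{\mathfrak b}.\tag{3.2}$$

Solve $d\Phi=\Phi\xi$, along a path or on the universal cover, with initial value in $\mathcal B_+$. Let $\Phi=F\tilde b$ be the Iwasawa decomposition. The skew-Hermitian elements of $\mathfrak b$ form $\mathbb R\mathbf e$, so (3.1) gives
$$F^{-1}dF=\alpha_h(\tilde k,\tilde\beta,q/\tilde\beta),\qquad\tilde\beta=\rho(\tilde b)^2\theta,\tag{3.3}$$
with $\tilde k$ real.

At $h=0$ the loop $\Phi$ has no negative powers, so $F$ is independent of $\lambda$. Consequently, when the data are analytic in $h$ and other parameters, **$\mathrm{Sym}_hF$ extends analytically across $h=0$**. By continuity, its logarithmic derivative is $A_h(\tilde k,\tilde\beta,q/\tilde\beta)$ for all $h$.

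For an edge $\gamma:[0,1]\to\Gamma$ from $v$ to $v'$, solve $T'=T\xi(\tau,x)$ with $T(0)=I$, and put
$$S_\gamma(\tau,x)=b(v)\,T(1)\,b(v')^{-1}.$$

**Proposition 3.1.** *Let $x:M\times\mathbb R\to\mathfrak b$ be real-analytic, and holomorphic in the first variable. Suppose that for $h\ne0$ every edge of $\Gamma$ satisfies*
$$S_\gamma\in\mathcal U,\qquad \mathrm{Sym}_hS_\gamma=g_v(\tau)^{-1}g_{v'}(\tau).\tag{3.4}$$
*Then the required Hopf family exists.*

*Proof.* On the universal cover take $\Phi=b(z_0)$ at a lift of $z_0$. Let $f_h$ be the translation part of $g_{z_0}\mathrm{Sym}_h(\mathrm{Uni}\,\Phi)$. By (3.3) this is a Hopf family on the cover with Hopf differential $Q$. It is unbranched for every $h$, since $\tilde\beta$ has no zeros.

Every monodromy of $\Phi$ is a product of factors $S_\gamma^{\pm1}$ along a closed edge path. By (3.4) it is unitary and lies in the kernel of $\mathrm{Sym}_h$. So $f_h$ descends to $M$ for $h\neq0$, and by continuity for $h=0$.

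Likewise, over a vertex $v$ we have $\Phi=Ub(v)$, with $U\in\mathcal U$ and $g_{z_0}\mathrm{Sym}_hU=g_v$. Thus the frame at $v$ is $g_v$, and $\tilde\beta(v)=\beta(v)$. This gives the values and differentials on $D$.

In Case I, at $\tau=0$ we have $\xi=\xi_0$, so $\Phi=Fb$ with $F^{-1}dF=\alpha$. Hence $f_H=f$. ∎

## 4. Approximation with an analytic parameter

From now on all Banach spaces and algebras, including $\mathbb C$ and $\mathfrak b$, are regarded as **real**. Non-real values of $\tau$ refer to their complexifications, formed with a new imaginary unit.

A map is *entire* if it extends holomorphically to the whole complexification. Bounded real-linear and real-bilinear maps are entire. So is the solution of a linear ODE as a function of its $L^1$ coefficients. Identities between entire maps persist after complexification.

Let $L\subset\mathbb C$ be a finite union of rectangles $\{|\mathrm{Re}\,\tau|\le a,\ |\mathrm{Im}\,\tau|\le a'\}$ with $a,a'>0$, and put $P=\mathbb R\cup L$. A **curve over $L$** in a Banach space $\mathbb X$ is a continuous map $\mathbb R\to\mathbb X$ which, near $L\cap\mathbb R$, extends holomorphically to a neighbourhood of $L$. It is thus defined on $P$. We use three standard tools.

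**(R) Right inverses.** *A curve over $L$ of operators that are right invertible on $P$ has a curve over $L$ of right inverses. An entire family that is right invertible on $\mathbb C$ has an entire right inverse.*

By the Allan–Shubin theorem (see [GL]), a holomorphic family of right-invertible operators on a plane open set has a holomorphic right inverse. Average it with its conjugate to make it real. Continue along $\mathbb R$ by a partition of unity.

**(C) Carleman approximation.** *Let $\Pi:\mathbb X'\to\mathbb X$ be bounded with dense range, let $x$ be a curve over $L$ in $\mathbb X$, and let $r>0$ be continuous on $P$. Then some entire $\tilde x:\mathbb R\to\mathbb X'$ satisfies $\|\Pi\tilde x-x\|<r$ on $P$.*

The scalar theorem says that, for $L'$ compact and star-shaped about $0$, a continuous function on $\mathbb R\cup L'$ that is holomorphic in the interior can be approximated by entire functions within any positive continuous error [Ga, Ch. IV].

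To deduce (C), use Runge's theorem to subtract from $x$ a polynomial with coefficients in $\Pi\mathbb X'$, leaving an error below $r/2$ near $L$. By a partition of unity, approximate the remainder within $r/2$ by $\sum u_i\Pi x_i$. Here the real functions $u_i$ have compact, locally finite supports in $\mathbb R\setminus L$. Extend $u_i$ by zero to $L$ and to a disc about $0$ whose radius tends to infinity with $i$. Apply the scalar theorem to each $u_i$ with sufficiently small summable errors, symmetrize, and sum.

**(K) Contraction.** *Suppose $\|D_y\Theta(\tau,y)-\mathrm{id}\|\le\frac12$ for $\|y\|\le r(\tau)$, and $\|\Theta(\tau,0)\|<r(\tau)/2$, with $r$ continuous. Then $\Theta(\tau,\cdot)$ has a unique zero in this ball.* By uniqueness and the implicit function theorem, the zero is real, continuous or holomorphic in $\tau$ wherever $\Theta$ is.

**Lemma 4.1.** *Let $x$ be a curve over $L$ in $\mathbb X$. Let $\mathcal P$ be a holomorphic map to a complexified Banach space, defined near the graph of $x|_P$, real at real points, and zero on that graph. Let $\Pi:\mathbb X'\to\mathbb X$ be bounded with dense range, and assume that $D_x\mathcal P\circ\Pi$ is right invertible along the graph.*

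*Then there is $x':\mathbb R\to\mathbb X'$, holomorphic near all of $P$, such that $\mathcal P(\tau,\Pi x')=0$, the operator $D_x\mathcal P(\tau,\Pi x')\Pi$ is right invertible near $P$, and $\Pi x'$ is as close to $x$ on $L$ as desired.*

*Proof.* By (R), and by (C) applied to operators, there is an entire operator family $G$ with $\|D_x\mathcal P(\tau,x(\tau))\Pi G-\mathrm{id}\|<\frac14$ on $P$. Choose a small continuous $r>0$ such that the same bound, with $\frac13$ in place of $\frac14$, holds within distance $r(1+\|\Pi G\|)$ of $x(\tau)$.

By (C), choose an entire $\tilde x$ with $\|\Pi\tilde x-x\|<r$ and $\|\mathcal P(\tau,\Pi\tilde x)\|<r/2$ on $P$. Apply (K) to $\Theta(\tau,y)=\mathcal P(\tau,\Pi\tilde x+\Pi Gy)$, and put $x'=\tilde x+Gy(\tau)$. Right invertibility holds because $D_y\Theta$ is invertible. ∎

## 5. Convex integration on one edge

Fix an edge $\gamma$ from $v$ to $v'$. Choose an interval $J=[t_0,t_1]\subset[0,1]$ on which $\kappa\ne0$ and, in Case I, $\nu$ is nonconstant. Outside $J$ we keep the background coefficients $(k,\beta,\kappa)$. On $J$ we consider two kinds of coefficients:
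$$\begin{aligned}
\text{admissible:}&\quad\big(k+\epsilon j,\ \beta e^{\epsilon\psi},\ \kappa e^{-\epsilon\psi}\big),\\
\text{relaxed:}&\quad\big(k+\epsilon j,\ \beta(1+\epsilon p+\epsilon^2a),\ \kappa(1-\epsilon p+\epsilon^2a)\big).
\end{aligned}$$
Here $j\in C^1(J,\mathbb R)$, $\psi,p,a\in C^1(J,\mathbb C)$, and $\psi|_{\partial J}=0$. Admissible coefficients preserve $\beta\kappa=q$, while relaxed ones need not.

Let $\mathrm{End}_h\in E$ be the endpoint of the ribbon that starts at the identity and has the given coefficients. Define the defect
$$\delta(\tau,g')=\log\big(g_v(\tau)\,g'\,g_{v'}(\tau)^{-1}\big)$$
whenever the argument lies in a fixed small neighbourhood of the identity. Write $\mathcal E(\tau,j,\psi)$ and $\widehat{\mathcal E}(\tau,j,p,a)$ for $\Delta^{-1}\delta(\tau,\mathrm{End}_h)$ in the admissible and relaxed settings, respectively.

These maps are holomorphic, also at $\tau=0$. Indeed, in Case I the defect vanishes at $\tau=0$, and by (2.3) and Lemma 2.1
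$$\partial_\tau\delta\big|_{\tau=0}=Y(v)-Y(v')+\int_\gamma\mu+\mathcal L(j,p)\ \in\ \mathfrak t^\perp,\tag{5.1}$$
where $p=\psi$ in the admissible setting.

**Proposition 5.1.** *For every $L$ there is a curve $(j,\psi)(\tau)$ over $L$ such that, for all $\tau\in P$, $\mathcal E=0$ and $D_{(j,\psi)}\mathcal E$ is onto.*

*Proof.* **Step 1: an entire relaxed solution.** Integrate the background coefficients, with parameter $h$, forward from $g_v(\tau)$ to $t_0$ and backward from $g_{v'}(\tau)$ to $t_1$. This gives entire curves $g^i(\tau)=(c^i,R^i)$, $i=0,1$. We must join them by a ribbon on $J$.

First choose a ribbon $\tilde g_\tau=(\tilde c_\tau,\tilde R_\tau)$ on $J$ that starts at $g^0(\tau)$ and is smooth in $t$ and entire in $\tau$, as follows.

- In Case I, Lemma 2.1 provides smooth $(j_1,p_1)$ supported in $J$ for which (5.1) is zero. Use the coefficients $(k+\tau j_1,\beta(1+\tau p_1),\kappa(1-\tau p_1))$. Then $\tilde g_\tau(t_1)=g^1(\tau)+O(\tau^2)$.
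- In Case II, take $\tilde g_\tau=g^0(\tau)\,(0,U(t))$. Here $U$ is a smooth path in $SU_2$ from $I$ to $R^0(0)^{-1}R^1(0)$ with $\mathrm{Ad}_U\mathbf e$ nonconstant.

Put $C(\tau)=R^1(\tau)\tilde R_\tau(t_1)^{-1}$. Then $C(0)=I$, and $C=I+O(\tau^2)$ in Case I. Let $\ell:J\to[0,1]$ be the increasing affine bijection. Let $\chi$ be a real $C^2$ function supported inside $J$ and equal to $|t-t_*|^3$ near some interior point $t_*$. Set
$$R_\tau(t)=C(\ell(t)\tau)\,\tilde R_\tau(t)\,\exp\big(\tau^2\chi(t)m(1)\big).$$
This path joins $R^0(\tau)$ to $R^1(\tau)$.

For every complex $\tau$, the normal $\nu_\tau=\mathrm{Ad}_{R_\tau}\mathbf e$ is nonconstant in $t$. For $\tau=0$ this was arranged. For $\tau\ne0$, constancy would force
$$\mathrm{Ad}_{\exp(\tau^2\chi m(1))}\mathbf e=\cos(2\tau^2\chi)\,\mathbf e-\sin(2\tau^2\chi)\,m(i)$$
to be smooth in $t$, which it is not.

It follows that the operator
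$$\Lambda_\tau:C^1(J,\mathbb C)\to\mathbb R^3,\qquad\Lambda_\tau w=\int_J\mathrm{Ad}_{R_\tau}m(2iw)\,dt,$$
is onto, after complexification, for every $\tau\in\mathbb C$. Indeed, a nonzero vector annihilating its range would be parallel to every $\nu_\tau(t)$. As $\langle\nu_\tau,\nu_\tau\rangle=1$, this would make $\nu_\tau$ constant.

By (R), $\Lambda_\tau$ has an entire right inverse $\Lambda_\tau^\dagger$. With $\tilde\beta_\tau$ the middle coefficient of $\tilde g_\tau$, put
$$\beta_\tau=\tilde\beta_\tau+\Lambda_\tau^\dagger\big(c^1-c^0-\Lambda_\tau\tilde\beta_\tau\big).$$
Define $k_\tau,\kappa_\tau$ by $R_\tau^{-1}R_\tau'=k_\tau\mathbf e+m(h\beta_\tau-\bar\kappa_\tau)$. The ribbon with these coefficients joins $g^0$ to $g^1$. The coefficients are of relaxed form, with
$$j=\frac{k_\tau-k}{\epsilon},\qquad p=\frac{\beta_\tau/\beta-\kappa_\tau/\kappa}{2\epsilon},\qquad a=\frac{\beta_\tau/\beta+\kappa_\tau/\kappa-2}{2\epsilon^2}.$$
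In Case I these quotients are entire, because all the corrections made to $\tilde g_\tau$ are $O(\tau^2)$. We have found an entire solution $u(\tau)=(j,p,a)$ of $\widehat{\mathcal E}=0$.

**Step 2: $D_u\widehat{\mathcal E}$ is onto along $u(\tau)$ for all $\tau\in\mathbb C$.** Unrestricted variations of the three coefficients on $J$ move the endpoint in every direction. To see this, vary $R_\tau$ freely with $R_\tau(t_0)$ fixed, and then vary $\beta_\tau$ with $R_\tau$ fixed and use the surjectivity of $\Lambda_\tau$. If $\epsilon\ne0$, all variations are relaxed variations, and the claim follows.

There remains $\tau=0$ in Case I. The $\mathfrak t^\perp$-component of $\widehat{\mathcal E}(0,u)$ is (5.1). It is independent of $a$, and its derivative $\mathcal L$ is onto $\mathfrak t^\perp$. The $\mathfrak c$-component depends on $a$ through the projection to $\mathfrak c$ of
$$\mathcal L'a=\int_J\mathrm{Ad}_gA_H(0,\beta a,\kappa a)\,dt .$$
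Together, $\mathcal L$ and $\mathcal L'$ account for all unrestricted variations, so their ranges span $\mathfrak e$. Hence the projection of $\mathcal L'$ is onto $\mathfrak c$, and the claim follows.

**Step 3: oscillation.** Let $\zeta:\mathbb R/\mathbb Z\to S^1=\{e^{is}\}$ be a diffeomorphism carrying Lebesgue measure to $(1+\frac12\cos5s)\,ds/2\pi$. For $l\ge1$, the mean of $\zeta^l$ is $\frac14$ if $l=5$ and $0$ otherwise. Put
$$\Psi=\zeta^2+4a\zeta^3+4p\zeta^5 .$$
The coefficient of $\zeta^5$ in $e^{\pm\epsilon\Psi}$ is $\pm4\epsilon p+4\epsilon^2a$. Therefore
$$\operatorname{mean}\big(e^{\pm\epsilon\Psi}\big)=1\pm\epsilon p+\epsilon^2a .\tag{5.2}$$

For real $N\ge1$ define a continuous affine map $Z_N(j,p,a)=(j,\psi_N)$ by
$$\psi_N(t)=\big(1-e^{-N(t-t_0)(t_1-t)}\big)\big(\zeta(Nt)^2+4a(t)\zeta(Nt)^3+4p(t)\zeta(Nt)^5\big).$$
By (R), $D_u\widehat{\mathcal E}(\tau,u(\tau))$ has an entire right inverse $G(\tau)$. For $y$ in the finite-dimensional space $\mathfrak e_{\mathbb C}$ put
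$$\Theta_N(\tau,y)=\mathcal E\big(\tau,Z_N(u+Gy)\big),\qquad\Theta_\infty(\tau,y)=\widehat{\mathcal E}(\tau,u+Gy).$$

For $(\tau,y)$ in a compact set, the admissible coefficients are bounded uniformly in $N$. By (5.2), their primitives in $t$ converge uniformly to those of the relaxed coefficients. Integration by parts and Gronwall's inequality then give uniform convergence of the ribbons. So $\Theta_N\to\Theta_\infty$ locally uniformly near $\mathbb C\times\{0\}$. Division by $\Delta$ preserves this convergence, by the maximum principle in $\tau$. The derivatives converge by Cauchy's estimates.

We have $\Theta_\infty(\tau,0)=0$ and $D_y\Theta_\infty(\tau,0)=\mathrm{id}$. Choose a small continuous radius $r(\tau)$. Then choose a continuous $N(\tau)$ on $P$, constant near $L$, so large that (K) applies to $\Theta_{N(\tau)}(\tau,\cdot)$. If $y(\tau)$ is the resulting zero, then $Z_{N(\tau)}(u+Gy)$ is the required curve over $L$. Surjectivity holds because $D_y\Theta_{N(\tau)}$ is invertible. ∎

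## 6. The loop group equation on one edge

Let $\mathbb X_\gamma=L^1([0,1],\mathfrak b)$. Let $\mathfrak h$ be the space of traceless Hermitian loops with entries in $\mathcal W$, and let $*$ denote the pointwise adjoint. The map $y\mapsto y+y^*$ is an isomorphism $\mathfrak b_+\to\mathfrak h$. Hence $b\mapsto b^*b$ has an analytic local inverse $\mathbf b$ near $I$, with values in $\mathcal B_+$, and
$$\mathrm{Uni}\,S=S\,\mathbf b(S^*S)^{-1}\qquad\text{when }S^*S\text{ is near }I.\tag{6.1}$$

The map $S=S_\gamma(\tau,x)$ is entire on $\mathbb R\times\mathbb X_\gamma$. Where the arguments of both logarithms are near the identity, put
$$\mathcal P_\gamma(\tau,x)=\Big(\epsilon^{-1}\log(S^*S),\ \ \Delta^{-1}\delta\big(\tau,\mathrm{Sym}_h\mathrm{Uni}\,S\big)\Big)\in\mathfrak h\oplus\mathfrak e .$$

This map is real-analytic. The division by $h$ was justified in Section 3. In Case I both numerators vanish at $\tau=0$. For continuous $x$, (3.3) exhibits $\mathrm{Sym}_h\mathrm{Uni}\,S$ as the endpoint of a ribbon with coefficients of the form (2.2). So $\partial_\tau\delta|_{\tau=0}\in\mathfrak t^\perp$, as in (5.1). By density this holds for all $x$, which justifies the division by $\Delta$.

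For real $h\ne0$, the equation $\mathcal P_\gamma=0$ implies (3.4).

**Proposition 6.1.** *For every $L$ there is a curve $x_\gamma$ over $L$ in $\mathbb X_\gamma$ such that $\mathcal P_\gamma$ extends holomorphically near its graph, vanishes on the graph, and has surjective $x$-derivative there.*

*Proof.* Given $(j,\psi)$, extended by zero outside $J$, let $\alpha$ be $\alpha_h$ of the admissible coefficients. Put $\hat b=\mathrm{diag}(e^{\epsilon\psi/2},e^{-\epsilon\psi/2})\,b$. By (3.1), the expression $\hat b^{-1}\alpha\hat b+\hat b^{-1}\hat b'$ satisfies the congruence in (3.2). In Case I it equals $\xi_0$ at $\tau=0$. So it is $\xi(\tau,x)$ for an entire map $x=\iota(\tau,j,\psi)$.

Since $\hat b=b$ at both ends, $S$ is then the transport of $\alpha$. Thus $S^*S=I$ and $\mathrm{Sym}_hS=\mathrm{End}_h$. These identities persist for complex arguments, and they give
$$\mathcal P_\gamma\big(\tau,\iota(\tau,j,\psi)\big)=\big(0,\mathcal E(\tau,j,\psi)\big).\tag{6.2}$$

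Let $x_\gamma$ be the image under $\iota$ of the curve in Proposition 5.1. Along its graph both logarithms are taken at the identity. Formula (6.1) therefore extends $\mathcal P_\gamma$ holomorphically to a connected neighbourhood of the graph. The denominators vanish only at real points of the graph, where analyticity has already been shown.

By (6.2), the range of $D_x\mathcal P_\gamma$ contains $0\oplus\mathfrak e$. At *any* zero of $\mathcal P_\gamma$, real or complex, the derivative of the first component $\mathcal P^1_\gamma$ is
$$\dot x\mapsto W+W^*,\qquad W=\int_0^1\mathrm{Ad}\big(b(v')T(1)^{-1}T(t)\big)\,\dot x(t)\,\theta\,dt .$$
Take a scalar function $u$ such that $u\theta\,dt$ is a probability measure concentrated near $t=1$. Then the operator
$$\mathfrak b_+\ni y\longmapsto D_x\mathcal P^1_\gamma\big(u\,\mathrm{Ad}_{b(v')}^{-1}y\big)\in\mathfrak h\tag{6.3}$$
is close in norm to $y\mapsto y+y^*$, so it is an isomorphism. Hence $D_x\mathcal P_\gamma$ is onto along the graph. ∎

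## 7. Gluing

Let $\mathbb X_n$ be the closure of $\mathcal O(M,\mathfrak b)$ in $C(K_n,\mathfrak b)$. We use Bishop's theorem [Bi]: a continuous function on a Runge compact set that is holomorphic in its interior is a uniform limit of functions in $\mathcal O(M)$.

Apply it on $\Gamma_n$, and on $K_n\cup G_{n+1}$, to scalar functions supported inside a single edge of $\Gamma_n$ or $G_{n+1}$, respectively. Finite sums of such functions times constants in $\mathfrak b$ are dense in $\mathbb X_\gamma$. So the restriction maps
$$\mathbb X_n\to\bigoplus_{\gamma\subset\Gamma_n}\mathbb X_\gamma,\qquad \Pi_n:\mathbb X_{n+1}\to\mathbb X_n\oplus\bigoplus_{\gamma\subset G_{n+1}}\mathbb X_\gamma\tag{7.1}$$
have dense range.

Since $\mathfrak h$ is infinite-dimensional, density alone does not give the right inverses required by Lemma 4.1. The next lemma supplies them.

**Lemma 7.1.** *Fix $\tau\in\mathbb C$. For each edge $\gamma\subset\Gamma_n$, let $B_\gamma$ be the $x$-derivative of $\mathcal P_\gamma(\tau,\cdot)$ at a zero, and suppose it is onto. Then*
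$$B:\mathbb X_n\to\bigoplus_{\gamma\subset\Gamma_n}(\mathfrak h\oplus\mathfrak e),\qquad B\dot x=\big(B_\gamma(\dot x|_\gamma)\big)_\gamma,$$
*has a bounded right inverse, all spaces being complexified.*

*Proof.* Write $B=(B^1,B^2)$, collecting the $\mathfrak h$-components and the $\mathfrak e$-components. For each $\gamma$ choose $u$ making (6.3) invertible. By Bishop's theorem, choose $u_\gamma\in\mathcal O(M)$ that is $L^1$-close to $u$ on $\gamma$ and $L^1$-small on the other edges of $\Gamma_n$. With $v'_\gamma$ the terminal vertex of $\gamma$, the operator
$$(y_\gamma)\mapsto B^1\Big(\sum_\gamma u_\gamma\,\mathrm{Ad}_{b(v'_\gamma)}^{-1}y_\gamma\Big)$$
is close in norm to a block-diagonal isomorphism. So $B^1$ has a bounded right inverse $G^1$.

The range of $B$ is the sum of the graph of $B^2G^1$ and the finite-dimensional space $0\oplus B^2(\ker B^1)$. It is therefore closed. It is dense by (7.1), so $B$ is onto. Thus $B^2$ maps $\ker B^1$ onto its finite-dimensional target. A right inverse of this restriction, combined with $G^1$, gives a right inverse of $B$. ∎

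**Proof of Theorems A and C for $Q\not\equiv0$.** We construct sets $L_0\subset L_1\subset\cdots$ as in Section 4, with $[-n,n]\subset\operatorname{int}L_n$, and maps $x_n:\mathbb R\to\mathbb X_n$ holomorphic near $\mathbb R\cup L_n$, such that:

- (a) For every $\gamma\subset\Gamma_n$ and $\tau\in\mathbb R\cup L_n$, the restriction $x_n(\tau)|_\gamma$ is a zero of $\mathcal P_\gamma(\tau,\cdot)$ with surjective derivative.
- (b) $\|x_{n+1}(\tau)-x_n(\tau)\|_{K_n}<2^{-n}$ for $\tau\in L_n$.

Start with $\mathbb X_0=0$ and any rectangle $L_0$. Given $x_n$ and $L_n$, apply Proposition 6.1 with $L=L_n$ to each edge of $G_{n+1}$. Together with $x_n$, this gives a curve over $L_n$ in the target of $\Pi_n$. It solves the system $\mathcal P=(\mathcal P_\gamma)_{\gamma\subset\Gamma_{n+1}}=0$.

By Lemma 7.1, $D_x\mathcal P\circ\Pi_n$ is right invertible along this curve. Lemma 4.1 now gives $x_{n+1}$ satisfying (b), and satisfying (a) on an open neighbourhood of $\mathbb R\cup L_n$. Obtain $L_{n+1}$ by adding to $L_n$ a long thin rectangle inside this neighbourhood. This completes the induction.

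By (b), the $x_n$ converge uniformly on each $K_i\times L_i$. The limit is analytic in $\tau\in\mathbb R$ with values in every $\mathbb X_i$. So it defines a real-analytic map $x:M\times\mathbb R\to\mathfrak b$ that is holomorphic in the first variable. The conditions (3.4) are closed, so they pass to the limit. Proposition 3.1 finishes the proof. ∎

## 8. The case $Q\equiv0$

If $H=0$, then after a rigid motion $f=(w,0)\in\mathbb C\times\mathbb R$, where $w$ is a holomorphic immersion with $w(z_0)=0$. The required family is
$$f_h=\frac{(4w,\ 2h|w|^2)}{4+h^2|w|^2}.$$
Every open Riemann surface admits a holomorphic immersion into $\mathbb C$ [GN], so this also completes Theorem C.

Now let $H\ne0$, and normalize $g(z_0)=1$. Here $\kappa=0$. For real $h\ne0$, the space $\mathfrak e_h=\{A_h(k,\beta,0)\}$ is the Lie algebra of the stabilizer $E_h\cong SU_2$ of the point $\mathbf e/h$. By analytic continuation it is a subalgebra for all complex $h$. The linear map $\pi:\mathfrak e\to\mathbb R\times\mathbb C$ given by
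$$\pi\big(m(2i\beta)+s\mathbf e,\ k\mathbf e+m(w)\big)=(k,\beta)$$
is an isomorphism on each $\mathfrak e_h$.

The set $g(\Gamma)\subset E_H\cong S^3$ has measure zero, so it omits a point. Hence on $\Gamma$ we can write $g=g_*\exp A_H(y_1,y_2,0)$, where $g_*$ is constant and $y_1,y_2$ are continuous, and smooth on each edge. Put
$$g_\tau=\exp\big(-A_h(y_1(z_0),y_2(z_0),0)\big)\,\exp A_h(y_1,y_2,0).$$
This is entire in $\tau$, with $g_0=g|_\Gamma$ and $g_\tau(z_0)=1$.

Run Case I with $D=\{z_0\}$, $g_v(\tau)=g_\tau(v)$ and $J=[0,1]$, and with $\Delta^{-1}$ replaced by $\tau^{-1}\pi$. The finite-dimensional target is now $\mathbb R\times\mathbb C$, and only divisibility by $\tau$ is needed. Three points require checking.

- **The equations still imply (3.4).** For real $h\ne0$, both $g_v(\tau)$ and the endpoint of any ribbon starting at the identity with $\kappa=0$ lie in $E_h$. So $\delta\in\mathfrak e_h$, and $\pi\delta=0$ implies $\delta=0$.
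- **Step 1 of Proposition 5.1.** The ribbon $g_\tau\circ\gamma$ has coefficients $(k+\tau j,\beta(1+\tau p),0)$ with $j,p$ entire. It is a relaxed solution with $a=0$.
- **Step 2 of Proposition 5.1.** The derivative in $(j,p)$ is
$$(\dot j,\dot p)\mapsto\pi\int_0^1\mathrm{Ad}_{g_\tau}A_h(\dot j,\beta\dot p,0)\,dt .$$
Since $\mathrm{Ad}_{g_\tau}$ preserves $\mathfrak e_h$, variations concentrated near one point show that it is onto for every complex $\tau$.

Step 3 and Sections 6–7 apply unchanged. This completes the proof of Theorem A. ∎
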